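\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{definition} \newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Rexp}{\R_{\exp}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}
\DeclareMathOperator{\td}{trdeg}
\renewcommand{\epsilon}{\varepsilon}

\title[Integer-valued definable functions of several variables]{Integer-valued definable functions\\ of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

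\begin{abstract}
We prove P\'olya's theorem, with the optimal constant, for analytic functions of any number of variables definable in $\Rexp$. If such a function takes integer values on $\N^k$ and is $O(C^{x_1+\cdots+x_k})$, then it is a polynomial when $C<2$ and an exponential polynomial when $C<4$. The earlier theorem of Jones, Thomas and Wilkie needed growth slower than $\exp(|x|^\epsilon)$ for every $\epsilon>0$. The main step involves no growth condition at all: an analytic function definable in $\Rexp$ which is a polynomial on each line of a sufficiently dense integer grid is a polynomial. For the larger structure $\Ranexp$ we prove P\'olya's theorem in all dimensions for $C<\sqrt e$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{JTW}, Jones, Thomas and Wilkie considered analytic functions $f:[0,\infty)^k\to\R$, definable in the real exponential field $\Rexp$, with $f(\N^k)\subseteq\Z$. They proved that $f$ is a polynomial if it is $O(\exp(|x|^\epsilon))$ for every $\epsilon>0$. Here and below $\N=\{0,1,\ldots\}$ and $|x|=x_1+\cdots+x_k$. Their model was P\'olya's theorem on entire functions \cite{Polya15}, extended to several variables by Baker \cite{Baker}, in which the critical growth is $2^{|x|}$.

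For $k=1$ the gap between these two rates was closed by Wilkie \cite{Wilkie}, who allowed growth $O(C^x)$ for any $C<2$, and worked in $\Ranexp$. Jones and Qiu \cite{JQ} then treated functions which are nearly integer-valued, or integer-valued on sets such as the primes. Bhardwaj, McCulloch, Ramachandran and Woo \cite{BMRW} classified the integer-valued functions which are $O(2^{(1+10^{-5})x})$. All of this rests on Wilkie's continuation theorem for unary functions. As far as we know, the bound in \cite{JTW} has not been improved for $k\ge2$. (Work on several variables is announced in \cite{JQ} for Qiu's thesis, which we have not seen.) We close the gap for every $k$.

\begin{thm}\label{main}
Let $f:[0,\infty)^k\to\R$ be analytic and definable in $\Rexp$, with $f(\N^k)\subseteq\Z$ and $f(x)=O(C^{|x|})$.
\begin{enumerate}
\item If $C<2$ then $f$ is a polynomial with rational coefficients.
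\item If $C<4$ then $f$ is a finite sum of terms $P(x)\alpha_1^{x_1}\cdots\alpha_k^{x_k}$, where the $\alpha_i$ are totally positive algebraic integers and $P$ is a polynomial with algebraic coefficients.
\end{enumerate}
\end{thm}

The function $2^{|x|}$ shows that the constant in (1) is optimal. Wilkie conjectured in \cite{Wilkie} that integer-valued definable unary functions of at most exponential growth are eventually exponential polynomials. Part (2) proves the analogue for $\Rexp$, in all dimensions, below the rate $4$. Its case $k=1$ follows quickly from Wilkie's continuation theorem and a classical rationality criterion, and the real work is in passing to $k\ge2$. This passage works for every $C$, so that for $\Rexp$ the conjecture in several variables reduces to the conjecture in one (Theorem \ref{reduction}). We do not settle the latter for $C\ge4$.

These results come from a theorem in which growth plays no part. Fix a set $\A\subseteq\N$ for which there is an $\epsilon>0$ with
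\begin{equation}\label{density}
\#(\A\cap[0,T])\ge T^\epsilon\quad\text{for arbitrarily large }T.
\end{equation}
An \emph{$\A$-line} is a half-line in $[0,\infty)^k$ obtained by fixing $k-1$ of the coordinates at values in $\A$. For a finite set $\Sigma\subseteq\R$, let $\E_\Sigma$ be the space of functions $\sum_{\lambda\in\Sigma}P_\lambda(t)e^{\lambda t}$ with $P_\lambda\in\R[t]$.

\begin{thm}\label{grid}
Let $f:[0,\infty)^k\to\R$ be analytic and definable in $\Rexp$. If $f$ is a polynomial on every $\A$-line, then $f$ is a polynomial. More generally, if the restriction of $f$ to every $\A$-line lies in $\E_\Sigma$, then
\[
f(x)=\sum_{\lambda\in\Sigma^k}P_\lambda(x)e^{\lambda\cdot x}
\]
for some real polynomials $P_\lambda$.
\end{thm}

Thus one-variable theorems of P\'olya type transfer to all dimensions. For example, in Theorem \ref{main}(1) the bound is only needed on each $\N$-line separately. And Theorem \ref{grid} combined with \cite[Theorem 1.2]{JQ} shows that an analytic function on $[0,\infty)^k$ definable in $\Rexp$ is a polynomial if it takes integer values at tuples of primes and is bounded by $\exp(|x|/(\log|x|)^5)$ for large $|x|$.

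Classical theorems on separately polynomial or algebraic functions \cite{BM} use uncountably many lines to bound the degree. With countably many lines, o-minimality alone is not enough. The function $\Gamma(x+y+1)/(\Gamma(x+1)\Gamma(y+1))$ is a polynomial on every $\N$-line, and is definable in an o-minimal structure \cite{DS}. Even in $\Rexp$ some density condition is needed, since $(1+x)^{\log_2(1+y)}$ is a polynomial on every $\A$-line when $\A=\{2^n-1:n\in\N\}$. The functions $\max\{x,y\}$ and $2^{xy}$ show that analyticity and the finiteness of $\Sigma$ are needed too.

A different argument gives an exponential bound in the larger structure.

\begin{thm}\label{anexp}
Let $f:[0,\infty)^k\to\R$ be analytic and definable in $\Ranexp$, with $f(\N^k)\subseteq\Z$. If $f(x)=O(C^{|x|})$ for some $C<\sqrt e$, then $f$ is a polynomial.
\end{thm}

We do not know the best constant here when $k\ge2$.

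We now describe the proof of Theorem \ref{grid} for $k=2$ and $\Sigma=\{0\}$. The degree of $f(\cdot,n)$ is the value at $n$ of a definable function $d(y)$, and we must show that $d$ is constant. The example $(1+x)^y$ shows that both families of lines have to be used. By Wilkie's work on $\Rexp$, the function $f$ is determined implicitly by finitely many exponentials $e^{w_j(x,y)}$. We show that if $f$ is algebraic on infinitely many parallel lines, then these exponentials can be chosen to be algebraic on infinitely many of the same lines. The horizontal lines then show that $f(\cdot,y)$ is definable from power functions, with exponents determined by the linear relations among the $w_j(\cdot,y)$. The vertical lines show that these exponents, and hence $d(y)$, are rational expressions in logarithms of algebraic functions of $y$. Such an expression cannot take integer values on $\A$ unless it is constant.

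The main tool is Ax's theorem \cite{Ax}. Using it in a nonstandard extension to control linear relations of unbounded size is an idea familiar from Zilber's work \cite{Zilber}, and our use of the forms $dz/z-dw$ follows Ax and Kirby \cite{Kirby}. Theorem \ref{anexp} uses instead the extremal property of Laguerre polynomials and the divergence of Stirling's series.

\section{Preliminaries}

Definability is always with real parameters. Both $\Rexp$ and $\Ranexp$ are o-minimal and have analytic cell decomposition \cite{Wilkie96,DM}. For the moment we work in either of them. A \emph{large cell} is a set
\[
U=\{x\in\R^k: x_k>c,\ x_i>\gamma_i(x_{i+1},\ldots,x_k)\text{ for }i<k\},
\]
where $c>0$ and the $\gamma_i$ are positive, continuous and definable. When $k=2$ we write $(x,y)$ for the coordinates, and take $\gamma_1$ increasing and unbounded. The \emph{rows} $U\cap\{y=b\}$ and \emph{columns} $U\cap\{x=a\}$ are then open intervals, nonempty for large $a$ and $b$.

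By cell decomposition and induction on $k$, the intersection of two large cells contains a third, and every definable set contains or is disjoint from some large cell. So the germs of definable functions on large cells form a field $\HH$. It is closed under $\exp$ and the partial derivatives $\partial_i$, and each nonzero element is analytic and nowhere zero on some large cell. As every large cell meets $\A^k$, we have the following.

\begin{lemma}\label{identity}
A definable function which vanishes on $\A^k\cap U$, for some large cell $U$, has zero germ. If it is also analytic on $[0,\infty)^k$, then it vanishes identically.
\end{lemma}

We use Ax's theorem in the following form.

\begin{thm}[Ax]\label{ax}
Let $F$ be a field of characteristic zero with derivations $D_1,\ldots,D_\ell$, and let $\CC$ be their common field of constants. Suppose that $u_j\in F$ and $z_j\in F^\times$ satisfy $D_\nu u_j=D_\nu z_j/z_j$ for $j\le n$ and $\nu\le\ell$. Suppose either that the $u_j$ are $\Q$-linearly independent modulo $\CC$, or that the $z_j$ are multiplicatively independent modulo $\CC^\times$. Let $F_0\supseteq\CC(u,z)$ be a subfield on which the $D_\nu$ are linearly independent over $F$. Then $\td(F_0/\CC)\ge n+\ell$.
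\end{thm}

\begin{proof}
Let $\rho$ be the rank of $(D_\nu u_j)$. Theorem 3 of \cite{Ax} gives $\td(\CC(u,z)/\CC)\ge n+\rho$. There are $\ell-\rho$ independent $F$-linear combinations of the $D_\nu$ which vanish on $\CC(u,z)$. They remain independent on $F_0$, so $\td(F_0/\CC(u,z))\ge\ell-\rho$.
\end{proof}

The next result is the piecewise implicit definability of functions in $\Rexp$, which comes from \cite{Wilkie96}; see \cite[Section 4]{JW}.

\begin{thm}[Wilkie, Jones--Wilkie]\label{implicit}
In $\Rexp$, for every $g\in\HH$ there are $g_1=g,g_2,\ldots,g_n\in\HH$ and $p_1,\ldots,p_n\in\R[X,Y,e^X,e^Y]$, where $X=(X_1,\ldots,X_k)$ and $Y=(Y_1,\ldots,Y_n)$, such that the $p_i$ vanish at $(x,g_1,\ldots,g_n)$ and $\det(\partial p_i/\partial Y_j)$ does not.
\end{thm}

For a subfield $E$ of $\R$, let $\R^E$ be the real field expanded by the functions $t^r$, $t>0$, for $r\in E$.

\begin{thm}[Miller \cite{Miller}]\label{miller}
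A unary function definable in $\R^E$ which is not eventually zero is asymptotic at $+\infty$ to $ct^r$, for some $c\ne0$ and $r\in E$.
\end{thm}

Condition \eqref{density} is needed only for the following lemma. Algebraic functions are allowed arbitrary real coefficients.

\begin{lemma}\label{logs}
Let $d:(c,\infty)\to\R$ be definable and analytic, with $d(n)\in\Z$ for all large $n\in\A$. Suppose that on some interval $d$ lies in $\R(l_1,\ldots,l_s)$, where the $l_j$ are logarithms of positive analytic algebraic functions. Then $d$ is constant.
\end{lemma}

\begin{proof}
We may assume that the $l_j$ are $\R$-linearly independent modulo constants. They are then algebraically independent over the field of algebraic functions on the interval. Otherwise, by Ostrowski's theorem on algebraic relations between integrals \cite{Ostrowski}, some nontrivial $\R$-linear combination $v$ of them would be algebraic. On a suitable compact Riemann surface $dv$ would have at most simple poles, so $v$ would have no poles and would be constant. It therefore suffices to show that $d$ is algebraic.

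Write $Q(l)d=P(l)$ with polynomials $P$ and $Q\ne0$. Continue this identity along the real axis towards $+\infty$. We make small detours, inside the domain where $d$ is holomorphic, around the finitely many zeros, poles and branch points of the algebraic functions involved. For large $y$ each $l_j$ becomes a multiple of $\log y$ plus a convergent complex power series in $y^{-1/N}$, for some $N$. So $Q(l)$, which is not identically zero, is asymptotic to a nonzero multiple of some $y^\alpha(\log y)^\beta$. It follows that $d$ is polynomially bounded.

By \eqref{density} there is now an $\epsilon'>0$ such that the graph of $d$ has at least $H^{\epsilon'}$ integer points of height at most $H$, for arbitrarily large $H$. By the Pila--Wilkie theorem \cite{PW} the graph contains a semialgebraic arc. As $d$ is analytic, it is algebraic.
\end{proof}

\section{Functions that are algebraic on many lines}

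In this section and the next, definable means definable in $\Rexp$. We write $\Omega_{K/F}$ for the module of K\"ahler differentials.

\begin{defn}
Let $g$ and $w=(w_1,\ldots,w_m)$ be finite tuples from $\HH$. Put
\[
z_j=e^{w_j},\qquad K=\R(x,g,w,z),\qquad \omega_j=\frac{dz_j}{z_j}-dw_j\in\Omega_{K/\R}.
\]
We call $w$ a \emph{system for $g$}, with field $K$, if $dx_1,\ldots,dx_k,\omega_1,\ldots,\omega_m$ is a basis of $\Omega_{K/\R}$. We write $\langle w\rangle$ for the additive group $\R+\Z w_1+\cdots+\Z w_m$.
\end{defn}

\begin{lemma}\label{systems}
Every finite tuple $g$ from $\HH$ has a system. If $w$ is a system for $g$ with field $K$, and $v$ is a finite tuple from $K$, then $w$ is a system for $v$, and there is a system $w'$ for $g$ with $\langle w'\rangle=\langle w,v\rangle$.
\end{lemma}

\begin{proof}
Suppose first that $w$ is any tuple for which the $dx_i$ and $\omega_j$ span $\Omega_{K/\R}$. Replace $w$ by representatives of a basis of the free abelian group $\langle w\rangle/\R$. This changes neither $K$ nor the span of the $\omega_j$. Theorem \ref{ax}, applied to $\HH$ and the $\partial_i$, now gives $\td(K/\R)\ge m+k$, so the forms are a basis. Thus for both existence statements we only need spanning.

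For a single germ $g$, take $w=(x,g_1,\ldots,g_n)$ from Theorem \ref{implicit}. Differentiating the equations $p_i=0$ shows that each $\sum_j(\partial p_i/\partial Y_j)\,dg_j$ lies in the span of the forms $dx$ and $\omega$. Hence so does each $dg_j$, and these forms span. For a tuple $g$ we concatenate. Appending elements of $K$ to $w$ also preserves spanning, which gives $w'$.

Finally, $\R(x,v,w,z)\subseteq K$ has transcendence degree at most $m+k$. The forms $dx_i,\omega_j$ are independent over it, because their images in $\Omega_{K/\R}$ are. So $w$ is a system for $v$.
\end{proof}

Fix a system $w$ for $g$. For a suitable nonzero $J\in\R[x,g,w,z]$, the ring
\[
\OO=\R[x,g,w,z^{\pm1},J^{-1}]
\]
has $\Omega_{\OO/\R}$ free on the $dx_i$ and $\omega_j$. We can arrange that $\OO$ contains any given element of $K$. Choose a large cell $U$ on which $g$ and $w$ are analytic and $J$ has no zeros, so that $\OO$ is a ring of analytic functions on $U$. For a derivation $D$ write $\omega_j(D)=Dz_j/z_j-Dw_j$. Since $\omega_j(\partial_i)=0$, each $\partial_i$ maps $\OO$ to itself. For $q\in K^m$ let $D_q$ be the $\R$-derivation of $K$ with
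\[
D_qx_i=0,\qquad \omega_j(D_q)=q_j.
\]
It is $K$-linear in $q$, and maps $\OO$ to itself when $q\in\OO^m$.

A \emph{segment} is an open interval $\sigma\subseteq U$ parallel to a coordinate axis. Let $t$ be the coordinate which varies on $\sigma$, and let $K_\sigma$ be the fraction field of the ring of restrictions $\OO|_\sigma$. Let $L_\sigma\subseteq\R^m$ be the subspace orthogonal to all $a\in\Z^m$ for which $a\cdot w$ is constant on $\sigma$.

\begin{lemma}\label{segment}
Let $\sigma$ be a segment.
\begin{enumerate}
\item The map $D\mapsto(\omega_j(D))_j$ is an isomorphism from the space of derivations of $K_\sigma$ over $\R(t)$ onto $L_\sigma\otimes K_\sigma$. Each such $D$ also satisfies $Dw\in L_\sigma\otimes K_\sigma$.
\item If $q=\partial_t^\nu w$ with $\nu\ge1$, then there is a derivation $D$ of $K_\sigma$ over $\R(t)$ with $(D_qh)|_\sigma=D(h|_\sigma)$ for all $h\in\OO$.
\end{enumerate}
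\end{lemma}

\begin{proof}
The $\omega_j$ span $\Omega_{K_\sigma/\R(t)}$, so the map in (1) is injective. If $a\in\Z^m$ and $a\cdot w$ is constant on $\sigma$, then so is $z^a$. Hence $a\cdot Dw=0$ and $a\cdot\omega(D)=0$. Now $\dim L_\sigma$ is the dimension of the $\Q$-span of the $w_j|_\sigma$ modulo constants. So Theorem \ref{ax}, applied to $d/dt$, gives $\td(K_\sigma/\R(t))\ge\dim L_\sigma$, and the map is onto.

In (2) we have $q|_\sigma\in L_\sigma\otimes K_\sigma$. Let $D$ be the corresponding derivation. The two sides of the required identity are derivations $\OO\to K_\sigma$ which agree on the basis $dx_i,\omega_j$, so they are equal.
\end{proof}

This allows us to separate the terms of an exponential polynomial definably, with no bound on the degrees.

\begin{lemma}\label{split}
Let $f\in K$, let $t$ be one of the coordinates, and suppose that $\lambda t\in\langle w\rangle$ for all $\lambda\in\Sigma$. Then there are $f_\lambda\in K$ and a large cell $U$ with
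\[
f=\sum_{\lambda\in\Sigma}f_\lambda e^{\lambda t}
\]
on $U$, and with the following property. If $\sigma\subseteq U$ is a segment in the direction of $t$ and $f|_\sigma\in\E_\Sigma$, then each $f_\lambda|_\sigma$ is a polynomial.
\end{lemma}

\begin{proof}
Arrange that $f\in\OO$, and put $q=\partial_tw$. Writing $\lambda t=a\cdot w+c$ with $a\in\Z^m$, we see that $e^{\lambda t}$ is a unit of $\OO$ and
\[
e^{-\lambda t}D_qe^{\lambda t}=a\cdot q+D_q(\lambda t)=\lambda.
\]
Let $p_\lambda(T)=\prod_{\mu\in\Sigma\setminus\{\lambda\}}(T-\mu)/(\lambda-\mu)$, and put $f_\lambda=e^{-\lambda t}p_\lambda(D_q)f$. The decomposition holds because $\sum p_\lambda=1$. By Lemma \ref{segment}(2), $D_q$ induces on $\sigma$ a derivation which kills $t$ and multiplies each $e^{\mu t}$ by $\mu$. So if $f|_\sigma=\sum P_\mu(t)e^{\mu t}$, then $f_\lambda|_\sigma=P_\lambda$.
\end{proof}

For the rest of the section $k=2$. Shrinking $U$ removes only finitely many integer rows and columns. It does not affect whether a function is algebraic on those which remain. The following is the key step.

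\begin{propn}\label{key}
Let $w$ be a system for $g$ and let $B\subseteq\N$ be infinite. Suppose that the entries of $g$ are algebraic on the row $y=b$ for all $b\in B$. Then there are a system $w'$ for $g$ with $\langle w'\rangle\subseteq\langle w\rangle$, and an infinite $B'\subseteq B$, such that every $e^{w'_j}$ is algebraic on the row $y=b$ for all $b\in B'$. The same holds for columns.
\end{propn}

\begin{proof}
Write $\sigma_b$ for the row, or column, with index $b$. Fix a nonprincipal ultrafilter on $B$, and let $F$ be the ultraproduct of the fields $K_{\sigma_b}$. A nonzero element of $\OO$ has nonzero restriction to $\sigma_b$ for all large $b$, so restriction embeds $K$ in $F$.

For almost all $b$ the space $L_{\sigma_b}$ has the same dimension $\ell$. Choose a basis of each of these spaces, and take the corresponding derivations from Lemma \ref{segment}(1). In the ultraproduct we obtain derivations $D_1,\ldots,D_\ell$ of $F$ and linearly independent vectors $q_1,\ldots,q_\ell\in F^m$, with entries killed by all the $D_\nu$, such that
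\begin{equation}\label{ultra}
\omega(D_\nu)=q_\nu,\qquad D_\nu w\in Fq_1+\cdots+Fq_\ell.
\end{equation}
An element of $K_\sigma$ is algebraic over $\R(t)$ exactly when every derivation over $\R(t)$ kills it. So an element of $\OO$ is killed by all the $D_\nu$ exactly when it is algebraic on almost all $\sigma_b$. In particular this holds for $x$, $y$ and the entries of $g$.

Adjoin indeterminates $s_1,\ldots,s_\ell$ with $D_\nu s_\mu=\delta_{\nu\mu}$, and let $\CC$ be the field of constants of $F(s)$. The vector $u=w+\sum s_\nu q_\nu$ satisfies $D_\nu u_j=D_\nu z_j/z_j$. The subgroup $\{a\in\Z^m:z^a\in\CC\}$ of $\Z^m$ has torsion-free quotient. After transforming $w$ by an element of $\mathrm{GL}_m(\Z)$, we may therefore assume that $z_1,\ldots,z_r\in\CC$, and that $z_{r+1},\ldots,z_m$ are multiplicatively independent modulo $\CC^\times$. Then $z_1,\ldots,z_r$ are algebraic on almost all $\sigma_b$. It remains to show that $w'=(w_1,\ldots,w_r)$ is a system for $g$.

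Let $L\subseteq\CC^m$ be the span of the $q_\nu$, and let $\ell_0$ be the dimension of its projection to the first $r$ coordinates. By \eqref{ultra}, both $a\cdot w$ and $a\cdot u$ lie in $\CC$ for every $a\in L^\perp\subseteq\CC^m$. The space $L^\perp\cap(\CC^r\times0)$ has dimension $r-\ell_0$, so
\begin{equation}\label{td1}
\td(\CC(w')/\CC)\le\ell_0.
\end{equation}
Also $u_1,\ldots,u_r\in\CC$. So $a\cdot u\in\CC$ for all $a$ in $L^\perp+(\CC^r\times0)$, a space of dimension $m-\ell+\ell_0$. Hence
\begin{equation}\label{td2}
\td(\CC(u)/\CC)\le\ell-\ell_0.
\end{equation}
The $D_\nu$ are linearly independent on $\CC(w,u,z)$, since $D_\nu(u-w)=q_\nu$. Applying Theorem \ref{ax} to the pairs $(u_j,z_j)$ with $j>r$, we get
\begin{equation}\label{td3}
\td(\CC(w,u,z)/\CC)\ge m-r+\ell.
\end{equation}
Together, \eqref{td1}, \eqref{td2} and \eqref{td3} give $\td(\CC(w,z)/\CC(w'))\ge m-r$.

The field $K'=\R(x,y,g,w',z_1,\ldots,z_r)$ is contained in $\CC(w')$, and $K=K'(w,z)$. So $\td(K/K')\ge m-r$, and hence $\td(K'/\R)\le r+2$. The forms $dx,dy,\omega_1,\ldots,\omega_r$ are independent in $\Omega_{K'/\R}$, because their images in $\Omega_{K/\R}$ are. They are therefore a basis.
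\end{proof}

Next we pass from infinitely many rows to all rows. For large real $y$, let $L(y)\subseteq\R^m$ be the span of the vectors $w(x,y)-w(x',y)$ with $(x,y),(x',y)\in U$. Thus $L(y)^\perp$ consists of the real vectors $a$ for which $a\cdot w(\cdot,y)$ is constant.

\begin{propn}\label{powers}
Let $w$ be a system for a single nonzero germ $g$. Suppose that there are infinitely many integer rows on each of which $g$ and all the $z_j$ are algebraic. Then for all large $y$ the limit
\[
d(y)=\lim_{x\to\infty}\frac{\log|g(x,y)|}{\log x}
\]
exists, and lies in every subfield $E$ of $\R$ such that $L(y)$ has a basis in $E^m$.
\end{propn}

\begin{proof}
Let $K_0$ be the kernel of $\partial_x$ on $K$. Its elements are functions of $y$ alone. Put
\[
\Lambda=\{a\in K_0^m:a\cdot\partial_xw=0\}.
\]
The space of vectors in $K^m$ orthogonal to $\partial_x^\nu w$ for all $\nu\ge1$ is stable under $\partial_x$. Its reduced echelon basis therefore has entries in $K_0$, so this space is the $K$-span of $\Lambda$.

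Let $h$ be one of $g,z_1,\ldots,z_m$, and write
\[
dh=(\partial_xh)\,dx+(\partial_yh)\,dy+c\cdot\omega
\]
with $c\in K^m$. For $q=\partial_x^\nu w$, Lemma \ref{segment}(2) shows that $c\cdot q=D_qh$ vanishes on infinitely many integer rows, so it is zero. Hence $c$ lies in the $K$-span of $\Lambda$.

Now pass to $\Omega_{K/K_0(x)}$, where $dx=dy=0$. For $a\in\Lambda$ we have $a\cdot w\in K_0$, so $a\cdot dw=0$ there, and $a\cdot\omega$ becomes $\eta_a=\sum a_j\,dz_j/z_j$. Thus $dg$ and the $dz_j$ are $K$-linear combinations of the $\eta_a$. Put $K_1=K_0(x,g,z)$. In characteristic zero the map $\Omega_{K_1/K_0(x)}\otimes K\to\Omega_{K/K_0(x)}$ is injective, so the $\eta_a$ span $\Omega_{K_1/K_0(x)}$.

This means that there are $P_1,\ldots,P_N\in K_0[X,G,Z_1,\ldots,Z_m]$, vanishing at $(x,g,z)$, whose gradients with respect to $(G,Z)$ at this point, together with the vectors
\[
(0,a_1/z_1,\ldots,a_m/z_m)\qquad(a\text{ in a basis of }\Lambda),
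\]
have rank $m+1$. Shrink $U$ so that all these germs are analytic on $U$, and the rank is $m+1$ at every point of $U$.

Fix a large $y$, and a field $E$ as in the statement. Every vector in our basis of $\Lambda$ takes at $y$ a value in $L(y)^\perp$. Choose a basis of $L(y)^\perp$ in $E^m$. For $b$ in this basis the function $z(\cdot,y)^b$ has a constant value $c_b$. Consider the equations
\[
P_i(x,G,Z)=0,\qquad Z_1^{b_1}\cdots Z_m^{b_m}=c_b
\]
for $(G,Z)\in\R\times(0,\infty)^m$, with the coefficients of the $P_i$ evaluated at $y$. For every large $x$ the point $(g(x,y),z(x,y))$ is a solution at which the Jacobian has rank $m+1$, so it is an isolated solution. The isolated solutions form a family of finite sets, indexed by $x$ and definable in $\R^E$. For large $x$ their $G$-coordinates lie on finitely many disjoint graphs of continuous functions definable in $\R^E$. As $g(\cdot,y)$ is continuous, it is eventually equal to one of these functions. Theorem \ref{miller} completes the proof.
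\end{proof}

\section{Functions that are polynomial on the lines of a grid}\label{sec:grid}

We can now prove Theorem \ref{grid}. It is enough to show that
\begin{equation}\label{ode}
\prod_{\lambda\in\Sigma}(\partial_1-\lambda)^Nf=0\quad\text{for some }N.
\end{equation}
Indeed, by symmetry the same then holds in each variable. Solving these ordinary differential equations one variable at a time gives $f$ the required form. The case $k=1$ is trivial.

\begin{proof}[Proof of \eqref{ode} for $k=2$]
We use the columns first. By Lemma \ref{systems}, there is a system for $f$ whose group contains $\lambda y$ for all $\lambda\in\Sigma$. Lemma \ref{split} gives $f=\sum h_\lambda e^{\lambda y}$, where the $h_\lambda$ lie in the field of this system and are polynomials on the columns $x=a$ for large $a\in\A$. By Proposition \ref{key}, the tuple $h=(h_\lambda)$ has a system $w'$ whose exponentials are algebraic on the columns $x=a$, for all $a$ in some infinite set $A\subseteq\A$.

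Use Lemma \ref{systems} to find a system $w''$ for $h$ such that $\langle w''\rangle$ is generated by $\langle w'\rangle$ and the functions $\lambda x,\lambda y$ with $\lambda\in\Sigma$. The field of $w''$ contains $f$. Each $v\in\langle w''\rangle$ differs from an element of $\langle w'\rangle$ by a linear form in $x$ and $y$. Hence
\begin{equation}\label{differences}
\exp\big(v(a,y)-v(a',y)\big)\text{ is algebraic in }y\quad\text{for }v\in\langle w''\rangle,\ a,a'\in A.
\end{equation}

We now turn to the rows. Lemma \ref{split}, applied to $w''$, gives $f=\sum f_\lambda e^{\lambda x}$, where the $f_\lambda$ are polynomials on the rows $y=b$ for large $b\in\A$. Fix a nonzero $g=f_\lambda$. Then $w''$ is a system for $g$. By Proposition \ref{key} there is a system $w$ for $g$, with $\langle w\rangle\subseteq\langle w''\rangle$, to which Proposition \ref{powers} applies. Let $d(y)$ and $L(y)$ be as in that proposition. The function $d$ is definable, and $d(b)=\deg g(\cdot,b)$ for large $b\in\A$. Take a large cell $U$, with base $(c,\infty)$, so small that all the preceding statements hold on it and $d$ is analytic on $(c,\infty)$.

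Choose $y_0>c$ at which $\ell=\dim L(y_0)$ is as large as possible. A linear combination of the $w_j(\cdot,y_0)$ which takes the same value at infinitely many points is constant, by o-minimality and analyticity. So there are $a_0,\ldots,a_\ell\in A$, with $(a_i,y_0)\in U$, such that the vectors
\[
w(a_i,y)-w(a_0,y),\qquad i=1,\ldots,\ell,
\]
are independent at $y=y_0$. By continuity and the choice of $y_0$, they are a basis of $L(y)$ for all $y$ in an interval $I$ about $y_0$. Let $l_1(y),\ldots,l_s(y)$ be their entries. By \eqref{differences} these are logarithms of algebraic functions.

Proposition \ref{powers} gives $d(y)\in\Q(l_1(y),\ldots,l_s(y))$ for each $y\in I$. There are only countably many rational functions over $\Q$. So one of them, evaluated at $(l_1(y),\ldots,l_s(y))$, is defined and equal to $d(y)$ for infinitely many $y$, and hence on an interval. By Lemma \ref{logs}, $d$ is constant.

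So the polynomials $f_\lambda(\cdot,b)$ have degree less than some fixed $N$, for all $\lambda\in\Sigma$ and all large $b\in\A$. The left side of \eqref{ode} then vanishes on these rows, and so vanishes identically by Lemma \ref{identity}.
\end{proof}

\begin{proof}[Proof of \eqref{ode} for $k>2$]
Write $y=(x_2,\ldots,x_k)$. Lemmas \ref{systems} and \ref{split} give $f=\sum f_\lambda e^{\lambda x_1}$ on a large cell $U$. We may assume that each $f_\lambda$ is identically zero or nowhere zero on $U$. Fix one of the latter kind. Let $d(y)$ be the limit of $\log|f_\lambda(x_1,y)|/\log x_1$ as $x_1\to\infty$ if this is finite, and $0$ otherwise. After shrinking $U$, the definable function $d$ is analytic on the base $U'\subseteq\R^{k-1}$ of $U$.

Let $b\in\A^{k-1}\cap U'$ and $j\ge2$. Apply the case $k=2$ to the function of $x_1$ and $x_j$ obtained by fixing the other coordinates of $y$ at those of $b$. It shows that $f(\cdot,y)\in\E_\Sigma$ for all $y$ near $b$ on the line through $b$ in the direction of $x_j$. For these $y$ the function $f_\lambda(\cdot,y)$ is a polynomial, by Lemma \ref{split}, so $d(y)$ is an integer. Hence $\partial_jd(b)=0$. By Lemma \ref{identity} every $\partial_jd$ is zero, so $d$ is constant. As before, \eqref{ode} follows from Lemma \ref{identity}.
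\end{proof}

\section{Integer-valued functions definable in $\Rexp$}

The input in one variable is Wilkie's continuation theorem, which we take from Corollary 4.8, Theorem 4.2 and Lemma 5.3 of \cite{Wilkie}.

\begin{thm}[Wilkie]\label{continuation}
Let $h$ be a unary function definable in $\Ranexp$ of at most exponential growth, and let $D,\epsilon>0$. Then there are reals $s_1,\ldots,s_l$ and functions $h_1,\ldots,h_l$, holomorphic and $O(e^{\epsilon|z|})$ on a right half-plane, such that $h(x)=\sum h_i(x)e^{s_ix}+O(e^{-Dx})$ as $x\to\infty$.
\end{thm}

We combine this with the classical method of generating functions. (For earlier results of this kind on holomorphic functions, by Buck and Yoshino, see the introduction of \cite{BMRW}.) The factor $S$ below will be needed in the next section.

\begin{lemma}\label{one}
Let $h$ be definable in $\Ranexp$, with $h(x)=O(C^x)$ for some $C<4$. Let $S$ be holomorphic and polynomially bounded on a right half-plane. Suppose that $a_n=h(n)S(n)$ is an integer for all large $n$. Then for large $n$ we have $a_n=\sum P_j(n)\alpha_j^n$, with real polynomials $P_j$ and algebraic integers $\alpha_j$ all of whose conjugates lie in $(0,C]$. If $C<2$, then $a_n$ is eventually a polynomial in $n$.
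\end{lemma}

\begin{proof}
Suppose that $\phi$ is holomorphic and $O(e^{\epsilon|z|})$ on $\operatorname{Re}z\ge N-\frac12$, where $\epsilon<\pi$. The residue theorem gives Lindel\"of's formula
\[
\sum_{n\ge N}\phi(n)\zeta^n=-\frac1{2i}\int_{\operatorname{Re}z=N-\frac12}\frac{\phi(z)(-\zeta)^z}{\sin\pi z}\,dz
\]
for small negative $\zeta$. The right side is holomorphic on $|\arg(-\zeta)|<\pi-\epsilon$. Apply this to the functions $h_iS$ from Theorem \ref{continuation}, with $e^{s_i}\zeta$ in place of $\zeta$. The error term in that theorem contributes a series converging on $|\zeta|<e^D$. As $D$ and $\epsilon$ are arbitrary, $\Phi(\zeta)=\sum a_n\zeta^n$, summed over large $n$, continues to $\C\setminus[0,\infty)$.

The series converges on $|\zeta|<1/C$, so $\Phi$ is holomorphic on $\C\setminus[1/C,\infty)$. This domain has conformal radius $4/C>1$ at the origin. By P\'olya's criterion \cite{Polya28}, a power series with integer coefficients which is holomorphic on such a domain is rational. So $\Phi\in\Q(\zeta)$, and by Fatou's lemma the reciprocals $\alpha_j$ of its poles are algebraic integers. They are permuted by conjugation and lie in $(0,C]$. If $C<2$, the norm of $\alpha_j-1$ has modulus less than $1$, so $\alpha_j=1$.
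\end{proof}

The reduction to one variable holds at every exponential rate.

\begin{thm}\label{reduction}
Let $f:[0,\infty)^k\to\R$ be analytic and definable in $\Rexp$, with $f(\N^k)\subseteq\Z$ and $f(x)=O(C^{|x|})$ for some $C$. Suppose that the restriction of $f$ to each $\N$-line has the form $\sum P_j(t)\alpha_j^t$, with real polynomials $P_j$ and positive reals $\alpha_j$ depending on the line. Then $f$ has the form given in Theorem \ref{main}(2).
\end{thm}

\begin{proof}
Let $\phi(t)=\sum P_j(t)\alpha_j^t$ be the restriction of $f$ to an $\N$-line in the direction of $x_i$, with the $\alpha_j$ distinct and the $P_j$ nonzero. The series $\sum\phi(n)\zeta^n$ is rational and has integer coefficients. As above, the $\alpha_j$ are algebraic integers in $(0,C]$ which are permuted by conjugation. We bound their degrees independently of the line.

The ring $\R[x,f,\partial_if,\partial_i^2f,\ldots]$ embeds in the field of a system for $f$. Let $T$ be the transcendence degree of that field. Restriction to the line maps this ring onto $\R[t,\phi,\phi',\ldots]$, which therefore has transcendence degree at most $T$. Applying suitable differential operators with constant coefficients to $\phi$, we see that its fraction field contains each $\alpha_j^t$. So the multiplicative group generated by the $\alpha_j$ has rank at most $T$, and it is torsion-free as the $\alpha_j$ are positive.

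The Galois group of the field generated by the $\alpha_j$ acts faithfully on this group. It therefore embeds in $\mathrm{GL}_T(\Z)$, and has order at most $3^{T^2}$ by Minkowski's lemma on reduction modulo $3$. Only finitely many algebraic integers of degree at most $3^{T^2}$ have all their conjugates in $(0,C]$. Let $\Sigma$ be the set of their logarithms, and apply Theorem \ref{grid} with $\A=\N$. The coefficients of the resulting polynomials are algebraic, since the values of $f$ on $\N^k$ determine them uniquely by linear equations with algebraic coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{one}, with $S=1$, to the restriction of $f$ to an $\N$-line. By o-minimality and analyticity, the formula it gives at large integers holds on the whole line. So (2) follows from Theorem \ref{reduction}. If $C<2$ the restriction is a polynomial, as Wilkie proved in \cite{Wilkie}. Then $f$ is a polynomial by Theorem \ref{grid}, and its coefficients are rational because $f(\N^k)\subseteq\Z$.
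\end{proof}

\section{Integer-valued functions definable in $\Ranexp$}

In this section definable means definable in $\Ranexp$. We need the following result from \cite[Section 5]{DMM}, where it is used to show that the gamma function is not definable.

\begin{thm}[van den Dries, Macintyre and Marker]\label{converges}
If a definable function has an asymptotic expansion $\sum_{\nu\ge0}b_\nu y^{-\nu}$ as $y\to+\infty$, then this series converges for large $y$.
\end{thm}

We also need an estimate for polynomials. It is the source of the constant $\sqrt e$.

\begin{lemma}\label{laguerre}
Let $P$ be a real polynomial of degree $d$ with leading coefficient $a/d!$. Suppose that $|P(x)|\le Me^{\tau x}$ for $x\ge0$, where $\tau>0$. Then for $\beta>2\tau$ we have
\[
a^2\beta^{-2d-1}\le\frac{M^2}{\beta-2\tau}.
\]
\end{lemma}

\begin{proof}
The Laguerre polynomials $L_j$ are orthonormal for the weight $e^{-x}$ on $[0,\infty)$, and $L_j$ has leading coefficient $\pm1/j!$. In the expansion of $P(x)$ in the $L_j(\beta x)$, the coefficient of $L_d(\beta x)$ is thus $\pm a\beta^{-d}$. So $\int_0^\infty P(x)^2e^{-\beta x}\,dx$ is at least the left side. It is clearly at most the right side.
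\end{proof}

\begin{proof}[Proof of Theorem \ref{anexp}]
We may assume that $f\ne0$ and that $C=e^\tau$ with $0<\tau<1/2$. As $C<2$, Lemma \ref{one} shows that $f$ is a polynomial on every $\N$-line. By symmetry it suffices to prove that $\partial_1^Nf=0$ for some $N$.

Suppose first that $k=2$. The limits
\[
d(y)=\lim_{x\to\infty}\frac{\log|f(x,y)|}{\log x},\qquad c(y)=\lim_{x\to\infty}\frac{f(x,y)}{x^{d(y)}}
\]
are finite, with $c(y)\ne0$, at all large integers. By o-minimality the same is true for all large $y$, and $d$ and $c$ are definable. For large $n$ the number $a_n=d(n)!\,c(n)$ is the $d(n)$th finite difference of $f(\cdot,n)$, so it is a nonzero integer. Fix $\beta$ with $2\tau<\beta<1$. Lemma \ref{laguerre} gives
\[
|a_n|\,\beta^{-d(n)}=O(C^n).
\]
Hence $a_n=O(C^n)$ and $d(n)=O(n)$. By o-minimality and Lemma \ref{one}, $d$ is eventually a polynomial. So $d(y)=my+m_0$ for large $y$, with integers $m\ge0$ and $m_0$.

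Suppose that $m\ge1$, and put
\[
h(y)=c(y)(my/e)^{my},\qquad S(z)=\Gamma(mz+m_0+1)(mz/e)^{-mz}.
\]
Then $h$ is definable and $a_n=h(n)S(n)$. By Stirling's formula, $|S(z)|$ lies between two positive multiples of $|z|^{m_0+1/2}$ on a right half-plane. So for $C<C_1<2$ we have $|h(y)|\le C_1^y$ at all large integers, and hence for all large $y$. By Lemma \ref{one} there is a polynomial $Q$ with $a_n=Q(n)$ for large $n$. The definable function
\[
G(y)=\log\frac{Q(y)}{h(y)}-\Big(m_0+\frac12\Big)\log y
\]
therefore agrees with $\log S(y)-(m_0+\frac12)\log y$ at all large integers. The latter function has an asymptotic expansion in powers of $1/y$, which is the sum of a convergent series and the divergent Stirling series
\[
\sum_{\nu\ge1}\frac{B_{2\nu}}{2\nu(2\nu-1)}(my)^{1-2\nu}.
\]
Each of the inequalities expressing this expansion holds for $G$ at all large integers, and so for all large $y$ by o-minimality. This contradicts Theorem \ref{converges}. Hence $m=0$, and $\partial_1^{m_0+1}f=0$ by Lemma \ref{identity}.

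For $k>2$ we repeat the last argument of Section \ref{sec:grid}, with $\Sigma=\{0\}$, $\A=\N$ and $f_0=f$. No decomposition of $f$ is needed in this case. The argument then uses only the result for $k=2$, analytic cell decomposition and Lemma \ref{identity}, all of which we have in $\Ranexp$.
\end{proof}

\end{document}
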